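\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

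\title[Hilbert irreducibility for abelian varieties]{A power saving in Hilbert's irreducibility theorem for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rational points of an abelian variety that lift to a ramified cover have density zero, with a power saving, whenever every nonzero quotient has Mordell--Weil rank larger than twice its dimension. In particular, Hilbert irreducibility holds for almost all rational points of any abelian variety over every sufficiently large number field. The proof gives an unconditional lower bound for the reductions of a Mordell--Weil group modulo almost all primes.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is a number field and $A/K$ is an abelian variety of dimension $g\geq1$, with the N\'eron--Tate height $\hat h$ of some ample symmetric line bundle. For a subgroup $\Gamma\subset A(K)$ of rank $r$ and a real number $N\geq1$, the set
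\[
\Gamma(N)=\{x\in\Gamma:\hat h(x)\leq N^2\}
\]
has $\asymp N^r$ elements. A \textit{cover} of $A$ is a finite surjective morphism $\pi:Y\to A$ from a normal integral $K$-variety. It is \textit{ramified} if it is not \'etale. A subset of $A(K)$ is \textit{strongly thin} if it lies in the union of a proper closed subset and finitely many sets $\pi(Y(K))$ coming from ramified covers.

The Bombieri--Lang conjecture predicts that a strongly thin set is never Zariski dense. For $g=1$ this is Faltings' theorem, but it is open for double covers of abelian surfaces. The general result available is the following version of Hilbert's irreducibility theorem \cite{CDJLZ}, which extends earlier work of Zannier \cite{Zan}. See \cite{FJ} for a survey.

\begin{thm}[Corvaja--Demeio--Javanpeykar--Lombardo--Zannier]\label{thm:CDJLZ}
If $\Gamma$ is Zariski dense and $\pi_i:Y_i\to A$ are finitely many ramified covers, then some coset of finite index in $\Gamma$ is disjoint from all the sets $\pi_i(Y_i(K))$.
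\end{thm}

Thus a positive proportion of the points do not lift. This leaves open whether almost all of them fail to lift, as happens on affine space, with a power saving, by the theorem of Cohen and Serre \cite{Coh,Ser}. Bary-Soroker and Garzoni \cite{BG} proved such a statement for random walks on semisimple groups. Bary-Soroker, Garzoni and Matei \cite{BGM} treated products of cyclic groups in split tori under the generalized Riemann hypothesis. We know of no earlier result of this kind for arbitrary covers of a simple abelian variety of dimension at least two.

We answer the question under a condition on the rank. For an abelian subvariety $B\subset A_{\bar K}$, let $\Gamma^B$ be the image of $\Gamma$ in $A_{\bar K}/B$, and put
\[
\mu=\mu(\Gamma)=\min_{B\neq A_{\bar K}}\frac{\rank\Gamma^B}{g-\dim B}.
\]
This is the exponent that governs the zero estimates of Masser and W\"ustholz \cite{MW}. It is positive exactly when $\Gamma$ is Zariski dense, and it equals $r/g$ when $A$ is geometrically simple.

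\begin{thm}[Main Theorem]\label{thm:main}
Suppose that $\mu>2$, and set
\[
\delta=\frac{\mu-2}{8(2g+1)(\mu+2)}.
\]
\begin{itemize}
\item[(1)] A strongly thin set contains $O(N^{r-\delta})$ points of $\Gamma(N)$.
\item[(2)] Let $\pi:Y\to A$ be a geometrically integral cover which, over $\bar K$, factors through no \'etale cover of degree greater than one. Then the fiber $\pi^{-1}(x)$ is an integral scheme for all but $O(N^{r-\delta})$ points $x\in\Gamma(N)$.
\end{itemize}
\end{thm}

\begin{expl}
Let $A$ be a geometrically simple abelian surface whose Mordell--Weil group has rank at least $5$. Let $f\in K(A)^\times$ have odd order along some prime divisor. Then the points $x\in A(K)$ at which $f(x)$ is a square have density zero.
\end{expl}

The condition on $\mu$ can always be met by extending the ground field. So the potential form of the question has a positive answer for every abelian variety.

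\begin{cor}\label{cor:potential}
There is a finite extension $K_0/K$ such that, for every number field $F\supset K_0$, both conclusions of Theorem~\ref{thm:main} hold for $A_F$ and $\Gamma=A(F)$. In particular, every strongly thin subset of $A(F)$ has density zero.
\end{cor}

For simple abelian varieties of large rank we obtain a saving that grows linearly with the rank.

\begin{thm}\label{thm:simple}
Suppose that $A$ is geometrically simple. Then both conclusions of Theorem~\ref{thm:main} hold with the bound
\[
O\bigl(N^{\frac{g}{g+1}r+2g}\bigr).
\]
\end{thm}

To sieve in $\Gamma$ one has to know that its reduction $\Gamma_\p$ modulo a prime $\p$ of norm $q$ is a large part of $A(\FF_\p)$, a group of order about $q^g$. The pigeonhole argument of Matthews \cite{Mat} gives $\#\Gamma_\p\geq q^{r/(r+2)-\varepsilon}$ for almost all $\p$. This is less than $q$ whatever the rank. We use the following bound, which has the same exponent when $g=1$.

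\begin{thm}\label{thm:reduction}
Let $0<\theta<\mu/(\mu+2)$. Then $\#\Gamma_\p\geq q^{g\theta}$ for all but $O(Q^{\theta(\mu+2)/\mu})$ primes $\p$ of norm $q\leq Q$.
\end{thm}

Theorem~\ref{thm:reduction} combines Philippon's zero estimate \cite{Phi} with a determinant argument. The latter is an instance of the principle that points of small height occupying few residue classes lie on a hypersurface of small degree; see Gallagher \cite{Gal}, Heath-Brown \cite{HB02}, Helfgott--Venkatesh \cite{HV} and Walsh \cite{Wal}.

When $\mu>2$, the subgroup $\Gamma_\p$ is therefore usually larger than $q^{g/2}$. We deduce cancellation in sums over this subgroup from generic vanishing for constructible sheaves \cite{KW,Sch}. The use of generic vanishing to bound character sums on commutative groups is developed by Forey, Fres\'an and Kowalski \cite{FFK}. Sieving in Mordell--Weil groups appears in \cite{Kow}, and our second moment argument is a variant of Heath-Brown's square sieve \cite{HB84}. A further difficulty here is that the reductions of $\Gamma$ at two primes need not be independent. We deal with it by van der Corput differencing along a short vector that is invisible at one of the two primes.

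\begin{rmk}
We do not prove that strongly thin sets are non-dense, and we do not settle the density question when $0<\mu\leq2$. In that range Theorem~\ref{thm:reduction} no longer reaches the size $q^{g/2}$ required by our character sum estimates.
\end{rmk}

\subsection{Conventions}
We fix an embedding $\bar K\subset\CC$, a prime number $\ell$, and an isomorphism $\bar\QQ_\ell\simeq\CC$. Implied constants may depend on $K$, $A$, $\hat h$, $\Gamma$ and the given covers and closed subsets. They never depend on $N$, $Q$ or the primes used in the sieve.

\subsection{Disclosure of AI use}
The arguments and the text of this note were produced by an AI system.

\section{Notations}\label{sec:notation}
\subsection{Boxes and reductions}
Each proof involves finitely many varieties and morphisms over $K$. We spread them out over $\cO_K[1/M]$, where $\ell\mid M$, and denote the models by the same letters. The integer $M$ may be enlarged finitely many times. A \textit{prime} is a maximal ideal $\p$ of this ring; its residue field is $\FF_\p$ and its norm is $q_\p$. A function on $A(\FF_\p)$ is also regarded as a function on $\Gamma$.

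Choose $\gamma_1,\ldots,\gamma_r$ generating $\Gamma$ modulo torsion, and put
\[
\Pi_N=\Bigl\{\tau+\sum_i n_i\gamma_i:\tau\in\Gamma_{\mathrm{tors}},\ n_i\in\ZZ,\ |n_i|\leq N\Bigr\}.
\]
The height is $O(N^2)$ on $\Pi_N$, and $\Gamma(N)\subset\Pi_{CN}$ for some constant $C$. It therefore suffices to count points in $\Pi_N$.

Suppose that $F:\Gamma\to\CC$ factors through a finite quotient of order $n$, and let $\EE(F)$ be its mean on that quotient. Tiling by cubes of side $n$ gives
\begin{equation}\label{eq:box}
\frac1{\#\Pi_N}\sum_{x\in\Pi_N}F(x)=\EE(F)+O\Bigl(\frac nN\max|F|\Bigr).
\end{equation}
For a nonzero point $z\in A(K)$ we have
\begin{equation}\label{eq:liouville}
\sum_{\p:\ z\equiv0\bmod\p}\log q_\p\ll\hat h(z)+1.
\end{equation}
This follows from the product formula, applied to a nonzero $2\times2$ minor of projective coordinates of $z$ and of the origin.

\subsection{Galois covers}
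Let $X\to A$ be a geometrically integral Galois cover, whose group $G$ acts by $K$-automorphisms. Let $I\subset G$ be the normal subgroup generated by the inertia groups of the prime divisors of $X_{\bar K}$. By purity of the branch locus, $X/H\to A$ is \'etale if and only if $H\supset I$.

Fix a proper closed subset $D\subset A$ containing the branch locus. The fiber over a point $x\in(A\setminus D)(K)$ defines a homomorphism $\Gal(\bar K/K)\to G$ up to conjugation. We denote its image by $G_x$. The \textit{exceptional set} is
\[
E=\{x\in\Gamma:x\in D\text{ or }G_x\not\supset I\}.
\]
We shall prove the following statement.

\begin{thm}\label{thm:galois}
\begin{itemize}
\item[(1)] If $\mu>2$, then $\#(E\cap\Pi_N)\ll N^{r-\delta}$.
\item[(2)] If $A$ is geometrically simple, then $\#(E\cap\Pi_N)\ll N^{\frac g{g+1}r+2g}$.
\end{itemize}
\end{thm}

This implies Theorems~\ref{thm:main} and~\ref{thm:simple}. Indeed, proper closed subsets are covered by the case $G=1$. A cover $Y$ with a rational point is geometrically integral, because it is normal. After a finite extension of $K$, with $\Gamma$ unchanged, any geometrically integral cover has the form $Y=X/H$. Let $x\notin E$. If $x$ lifts to $Y(K)$, then $G_x$ lies in a conjugate of $H$, so $H\supset I$ and $Y$ is \'etale. If $Y$ satisfies the hypothesis of Theorem~\ref{thm:main}(2), then $IH=G$, so $G_x$ acts transitively on $G/H$. The fiber over $x$ is then integral, and so is the fiber over the original field.

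Extending $K$ while keeping $\Gamma$ fixed only enlarges $E$. We may therefore do so freely in proving Theorem~\ref{thm:galois}.

\begin{lemma}
It suffices to prove Theorem~\ref{thm:galois} when $I=G$.
\end{lemma}
\begin{proof}
The cover $A'=X/I\to A$ is \'etale. By the Serre--Lang theorem it becomes an isogeny after a finite extension of $K$. The inverse image $\Gamma'\subset A'(\bar K)$ of $\Gamma$ is finitely generated, so we may also assume $\Gamma'\subset A'(K)$. It has the same invariants $r$ and $\mu$ as $\Gamma$.

The group $I$ of $X\to A'$ is generated by inertia groups. Every $x\in\Pi_N$ has a preimage $x'\in\Gamma'$ of height $O(N^2)$, and $I_{x'}$ is contained in a conjugate of $G_x$ when $x\notin D$. Thus if $x$ is exceptional, so is $x'$, relative to the inverse image of $D$.
\end{proof}

From now on we assume $I=G$. Let $\rho$ be a nontrivial irreducible complex representation of $G$. The branch locus $D_\rho\subset D$ of $X/\ker\rho\to A$ is a nonempty divisor. On $U_\rho=A\setminus D_\rho$, the representation defines a geometrically irreducible local system $\cF_\rho$. Its local monodromy is nontrivial exactly along the components of $D_\rho$.

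Let $t_{\rho,\p}:A(\FF_\p)\to\CC$ be the trace of Frobenius on $\cF_\rho$, extended by zero. Let $1_{D,\p}$ be the indicator function of $D(\FF_\p)$. For a finite nonempty set $\cP$ of primes, define
\[
S_\rho(x)=\frac1{\#\cP}\sum_{\p\in\cP}t_{\rho,\p}(x),\qquad
S_D(x)=\frac1{\#\cP}\sum_{\p\in\cP}1_{D,\p}(x).
\]

\begin{lemma}\label{lem:detect}
For every $x\in E$ we have $S_D(x)^2+\sum_{\rho\neq1}|S_\rho(x)|^2\gg1$, with a constant depending only on $G$.
\end{lemma}
\begin{proof}
If $x\in D$, then $S_D(x)=1$. Otherwise $G_x\neq G$, and by Jordan's lemma the union $\mathcal C$ of its conjugates is a proper subset of $G$. Expand
\[
1_{\mathcal C}-\frac{\#\mathcal C}{\#G}=\sum_{\rho\neq1}c_\rho\tr\rho,\qquad|c_\rho|\leq1.
\]
If $x$ reduces to a point outside $D$ modulo $\p$, its Frobenius class is contained in $\mathcal C$. In that case $\sum_\rho c_\rho t_{\rho,\p}(x)\geq1/\#G$. At the other primes this sum is $O(1)$. Averaging over $\cP$ gives
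\[
\frac1{\#G}\leq\sum_{\rho\neq1}|S_\rho(x)|+O(S_D(x)).\qedhere
\]
\end{proof}

\section{The size of the reductions}\label{sec:reduction}
Fix an embedding $A\subset\PP^n$. We need the following case of Philippon's zero estimate \cite[Th\'eor\`eme~2.1]{Phi}.

\begin{lemma}\label{lem:zero}
There is a constant $C_1\geq1$ with the following property. Let $\Sigma\subset A(\bar K)$ be a finite set containing $0$. Suppose that a form of degree $k\geq1$ vanishes on all sums of $g$ elements of $\Sigma$, but does not vanish identically on $A$. Then there is an abelian subvariety $B\neq A_{\bar K}$ such that
\[
\#\bigl((\Sigma+B)/B\bigr)\leq C_1k^{g-\dim B}.
\]
\end{lemma}

Write $n_\p(N)$ for the cardinality of the image of $\Pi_N$ in $A(\FF_\p)$.

\begin{prop}\label{prop:det}
Suppose that $\mu>0$, and put $c_0=1/(2\cdot g!)$. There is a constant $C_2$ such that, for every integer $k\geq1$ and every $N\geq C_2k^{1/\mu}$,
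\[
\sum_{\p:\ n_\p(N)\leq c_0k^g}\log q_\p\ll kN^2.
\]
The implied constant is independent of $k$.
\end{prop}
\begin{proof}
Take $C_2=g(2C_1)^{1/\mu}$ and $\Sigma=\Pi_{N/g}$. For every $B\neq A_{\bar K}$, at least $\mu(g-\dim B)$ of the $\gamma_i$ are linearly independent modulo $B$. Hence
\[
\#\bigl((\Sigma+B)/B\bigr)\geq(N/g)^{\mu(g-\dim B)}>C_1k^{g-\dim B}.
\]
By Lemma~\ref{lem:zero}, a form of degree $k$ vanishing on $\Pi_N$ vanishes on $A$.

Let $f_1,\ldots,f_R$ be monomials forming a basis in degree $k$ of the homogeneous coordinate ring of $A$. This ring contains $g+1$ algebraically independent linear forms, so
\[
2c_0k^g\leq\binom{k+g}{g}\leq R\leq(k+1)^n.
\]
By the first paragraph, there are points $x_1,\ldots,x_R\in\Pi_N$, with coordinate vectors $\mathbf x_j\in K^{n+1}$, such that $\Delta=\det(f_i(\mathbf x_j))$ is nonzero.

Normalize the absolute values of $K$ so that the product formula holds and a uniformizer at $\p$ has absolute value $q_\p^{-1}$. Using maximum norms, put
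\[
\Delta_v=\frac{|\Delta|_v}{\prod_j\|\mathbf x_j\|_v^k}.
\]
This does not depend on the scaling of the $\mathbf x_j$. At finite places $\Delta_v\leq1$, and the product over the infinite places is at most $(R!)^{[K:\QQ]}$.

Suppose that $n_\p(N)\leq c_0k^g\leq R/2$. Scale each $\mathbf x_j$ so that it is primitive at $\p$ and its first unit coordinate is $1$. Points with the same reduction then give congruent columns. The matrix has rank at most $R/2$ modulo $\p$, and hence $\Delta_\p\leq q_\p^{-R/2}$. The product formula now yields
\[
\frac R2\sum_{\p:\ n_\p(N)\leq c_0k^g}\log q_\p
\leq[K:\QQ]\Bigl(\log R!+k\sum_{j=1}^Rh(x_j)\Bigr)\ll RkN^2,
\]
where $h$ is the absolute logarithmic Weil height.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $k=\lceil c_0^{-1/g}Q^\theta\rceil$ and $N=C_2k^{1/\mu}$. If $q_\p\leq Q$ and $\#\Gamma_\p<q_\p^{g\theta}$, then $n_\p(N)\leq c_0k^g$. By Proposition~\ref{prop:det}, the number of these primes is $O(k^{1+2/\mu})$.
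\end{proof}

\section{Fourier coefficients of trace functions}\label{sec:fourier}
Let $\Char(A)=\operatorname{Hom}(H_1(A(\CC),\ZZ),\CC^\times)$ be the group of local systems of rank one. For an abelian subvariety $B$, the subgroup $\Char(A/B)$ consists of the characters trivial on $H_1(B(\CC),\ZZ)$. Its codimension is $2\dim B$.

We use the following theorem of Schnell \cite[\S7]{Sch}. For a perverse sheaf $P$ on $A(\CC)$ and an integer $k$, the set
\[
\{L\in\Char(A):H^k(A(\CC),P\otimes L)\neq0\}
\]
is a finite union of translates of subgroups $\Char(A/B)$, and has codimension at least $2|k|$.

\begin{lemma}\label{lem:vanishing}
Let $\cG$ be a constructible sheaf on $A(\CC)$. The dimensions of the groups $H^i(A(\CC),\cG\otimes L)$ are bounded independently of $L\in\Char(A)$. For $k\geq1$, the set of $L$ with $H^{g+k}(A(\CC),\cG\otimes L)\neq0$ is contained in a finite union of translates of subgroups $\Char(A/B)$ with $\dim B\geq k$.
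\end{lemma}
\begin{proof}
A finite triangulation adapted to $\cG$ computes these groups by a complex whose terms have dimensions independent of $L$. This proves the first assertion.

The complex $\cG[g]$ has perverse cohomology sheaves $P^{-a}$ only in degrees $-a\leq0$. If $H^{g+k}(\cG\otimes L)\neq0$, the perverse spectral sequence shows that $H^{k+a}(P^{-a}\otimes L)\neq0$ for some $a\geq0$. Now apply Schnell's theorem to the finitely many $P^{-a}$.
\end{proof}

We need to transfer this to finite fields, uniformly in a parameter.

\begin{defn}
Let $T$ be a $K$-variety. Consider a torsor under a finite group over a locally closed subvariety of $A\times T$, and a complex representation of that group. The associated local system, extended by zero to $A\times T$, is called an \textit{Artin sheaf}. An Artin sheaf $\cG$ \textit{has no main term} if
\[
H^{2g}(A(\CC),\cG_h\otimes L)=0\qquad\text{for all }h\in T(\bar K)\text{ and }L\in\Char(A).
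\]
\end{defn}

An Artin sheaf spreads out to a $\bar\QQ_\ell$-sheaf that is pointwise pure of weight zero. For $h\in T(\FF_\p)$, let $t_h:A(\FF_\p)\to\CC$ be the trace function of $\cG_h$. For a character $\psi$ of $A(\FF_\p)$, put
\[
\hat t_h(\psi)=\frac1{\#A(\FF_\p)}\sum_{x\in A(\FF_\p)}t_h(x)\psi(x).
\]
We write $H^\perp$ for the group of characters trivial on a subgroup $H\subset A(\FF_\p)$.

\begin{prop}\label{prop:fourier}
Let $\cG$ be an Artin sheaf with no main term. After replacing $K$ by any sufficiently large finite extension and enlarging $M$, there are a constant $C$ and a finite set $\cB$ of abelian subvarieties of $A$ with the following property.

For every prime $\p$ and every $h\in T(\FF_\p)$, the characters of $A(\FF_\p)$ can be partitioned into at most $C$ sets. Each set lies in a coset of $B(\FF_\p)^\perp$ for some $B\in\cB$, and on that set
\[
|\hat t_h(\psi)|\leq Cq_\p^{-\frac12\max\{1,\,g-\dim B\}}.
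\]
\end{prop}
\begin{proof}
Apply Deligne's theorem on generic local acyclicity \cite[Th.\ finitude, 2.13]{SGA} to the reduction of a lattice in $\cG$. By noetherian induction, the model of $T$ has a finite partition into locally closed subschemes $T_\alpha$ over which this reduction is universally locally acyclic. By d\'evissage the same partition works for all finite quotients of the lattice.

This property is stable under base change. After extending $K$, refining the partition and enlarging $M$, we may assume that each $T_\alpha$ is flat over $\cO_K[1/M]$ with geometrically irreducible generic fiber. Choose $h_\alpha\in T_\alpha(\bar K)$. Let $\cB$ consist of $0$ and of the subvarieties supplied by Lemma~\ref{lem:vanishing} for the sheaves $\cG_{h_\alpha}$ and $1\leq k\leq g-1$. Extend $K$ so that they are all defined over $K$, and spread them out together with their quotients.

Fix $\p$, write $q=q_\p$, and embed the strict henselization $\cO$ of $\cO_{K,\p}$ in $\bar K$. The specialization map of fundamental groups and the Lang isogeny give a surjection
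\[
\kappa:H_1(A(\CC),\ZZ)\longrightarrow A(\FF_\p).
\]
This construction is functorial, so $\kappa$ maps $H_1(B(\CC),\ZZ)$ onto $B(\FF_\p)$ for $B\in\cB$.

A character $\psi$ is the trace function of a rank one sheaf $\cL_\psi$ on $A_{\FF_\p}$ obtained from the Lang isogeny. Since $A_\cO$ is proper over a henselian ring, the restriction of $\cL_\psi$ to $A_{\bar\FF_\p}$ extends to $A_\cO$. With a suitable sign convention for $\kappa$, this extension induces $L_\psi=\psi\circ\kappa\in\Char(A)$. We conclude that
\begin{equation}\label{eq:lang}
L_\psi\in\Char(A/B)\iff\psi\in B(\FF_\p)^\perp.
\end{equation}

Let $h\in T_\alpha(\FF_\p)$. Tensoring with a lisse sheaf preserves local acyclicity. As $A$ is proper, the higher direct images of $\cG\otimes\cL_\psi$ on $T_{\alpha,\cO}$ are lisse. This scheme is connected, being flat over $\cO$ with irreducible generic fiber. Proper base change and the comparison theorem therefore give
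\[
\dim H^i(A_{\bar\FF_\p},\cG_h\otimes\cL_\psi)=\dim H^i(A(\CC),\cG_{h_\alpha}\otimes L_\psi).
\]
These dimensions are bounded by Lemma~\ref{lem:vanishing}, and they vanish for $i\geq2g$.

Let $k\geq0$ be the least integer such that they vanish for all $i>g+k$. Then $k\leq g-1$. The trace formula and Deligne's bound on weights \cite[Th\'eor\`eme~3.3.1]{Del} give
\[
|\hat t_h(\psi)|\ll q^{-g}q^{(g+k)/2}=q^{-(g-k)/2}.
\]
The characters with $k=0$ form one set of the partition, with $B=0$. If $k\geq1$, then $L_\psi$ lies in one of the finitely many translates of a group $\Char(A/B)$ given by Lemma~\ref{lem:vanishing}, and $g-k\geq\max\{1,g-\dim B\}$. By \eqref{eq:lang}, the characters assigned to one translate lie in a single coset of $B(\FF_\p)^\perp$.
\end{proof}

\begin{cor}\label{cor:mean}
In the situation of Proposition~\ref{prop:fourier}, uniformly in $\p$ and $h$,
\[
|\EE(t_h)|\ll q_\p^{-1/2}+\sum_{B\in\cB,\ B\neq A}\frac{q_\p^{(g-\dim B)/2}}{\#\Gamma^B_\p}.
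\]
\end{cor}
\begin{proof}
By orthogonality, $\EE(t_h)=\sum_{\psi\in\Gamma_\p^\perp}\hat t_h(\psi)$. A coset of $B(\FF_\p)^\perp$ contains at most
\[
[A(\FF_\p):\Gamma_\p+B(\FF_\p)]\leq\frac{\#(A/B)(\FF_\p)}{\#\Gamma^B_\p}\ll\frac{q_\p^{g-\dim B}}{\#\Gamma^B_\p}
\]
elements of $\Gamma_\p^\perp$. Sum the bounds of Proposition~\ref{prop:fourier} over the partition.
\end{proof}

We now describe the sheaves to which this will be applied. The stabilizer of $D_\rho$ under translation is a proper algebraic subgroup of $A$. Let $B_\rho$ be its identity component and $e_\rho$ its number of geometric components. It is contained in the closed subgroup
\[
Z_\rho=\{h\in A:e_\rho h\in B_\rho\}.
\]

\begin{lemma}\label{lem:nomain}
The following Artin sheaves have no main term.
\begin{itemize}
\item[(1)] The constant sheaf on $D$, with $T$ a point.
\item[(2)] The extension by zero of $\cF_\rho$, with $T$ a point.
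\item[(3)] The sheaf on $A\times(A\setminus Z_\rho)$ whose fiber at $h$ is the extension by zero of $\tau_h^*\cF_\rho\otimes\cF_\rho^\vee$, where $\tau_h(x)=x+h$.
\end{itemize}
Their trace functions are $1_{D,\p}(x)$, $t_{\rho,\p}(x)$ and $t_{\rho,\p}(x+h)\overline{t_{\rho,\p}(x)}$.
\end{lemma}
\begin{proof}
Assertion (1) holds because $\dim D<g$. For a local system on a dense open subset of $A(\CC)$, the group $H^{2g}_c$ is the space of coinvariants. The local system $\cF_\rho\otimes L$ is irreducible and has nontrivial local monodromy, which proves (2).

If $\tau_h^*\cF_\rho\otimes\cF_\rho^\vee\otimes L$ has nonzero coinvariants, then the irreducible local systems $\tau_h^*\cF_\rho\otimes L$ and $\cF_\rho$ are isomorphic on a dense open subset. They then have nontrivial local monodromy along the same divisors. Thus $D_\rho-h=D_\rho$, and $h\in Z_\rho$. This proves (3).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
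We first show that $t_{\rho,\p}$ is nearly invariant in the direction of $B_\rho$. Put $m=\#G$.

\begin{lemma}\label{lem:invariant}
After extending $K$ and enlarging $M$, we have $t_{\rho,\p}(x+mb)=t_{\rho,\p}(x)$ for all primes $\p$, all $x\in A(\FF_\p)$ and all $b\in B_\rho(\FF_\p)$.
\end{lemma}
\begin{proof}
Both sides vanish for $x\in D_\rho$. Consider the two maps $B_\rho\times U_\rho\to U_\rho$ sending $(b,x)$ to $x+mb$ and to $x$. The geometric fundamental group of the source is $\pi_1(B_\rho)\times\pi_1(U_\rho)$. Both maps induce the identity on the second factor. Both send the first factor to $m$-th powers, which are trivial in $G/\ker\rho$.

Hence the two pullbacks of the torsor $X/\ker\rho$ are isomorphic over $\bar K$. An isomorphism descends to a finite extension and spreads out. Comparing Frobenius elements gives the assertion.
\end{proof}

Assume that $\mu>2$. Extend $K$ so that Lemma~\ref{lem:invariant} holds for every $\rho\neq1$, and so that Corollary~\ref{cor:mean} holds for all the sheaves in Lemma~\ref{lem:nomain}, with a common set $\cB$. Put
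\[
\eta=\frac\mu{\mu+2}-\frac12=\frac{\mu-2}{2(\mu+2)},\qquad\theta=\frac{1+\eta}2.
\]
Then $0<\eta<1/2$, $\theta<\mu/(\mu+2)$ and $1-2/\mu\geq2\eta$.

For large $Q$, let $\cP$ be the set of primes with $Q<q_\p\leq2Q$ such that
\[
\#\Gamma^B_\p\geq q_\p^{\theta(g-\dim B)}\qquad\text{for all }B\in\cB,\ B\neq A.
\]
We have $\mu(\Gamma^B)\geq\mu$. Theorem~\ref{thm:reduction}, applied to each $A/B$, and the prime ideal theorem give $\#\cP\gg Q/\log Q$. For $\p\in\cP$, Corollary~\ref{cor:mean} yields
\begin{equation}\label{eq:boundary}
\EE(1_{D,\p})\ll Q^{-\eta/2}
\end{equation}
and
\begin{equation}\label{eq:auto}
\bigl|\EE\bigl(t_{\rho,\p}(\cdot+h)\,\overline{t_{\rho,\p}}\bigr)\bigr|\ll Q^{-\eta/2}
\qquad\text{for }h\in(A\setminus Z_\rho)(\FF_\p).
\end{equation}
The next proposition replaces independence of the reductions.

\begin{prop}\label{prop:pairs}
For every $\rho\neq1$ and every $\p'\in\cP$,
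\[
\frac1{\#\cP}\sum_{\p\in\cP}\bigl|\EE(t_{\rho,\p}\,\overline{t_{\rho,\p'}})\bigr|\ll Q^{-\eta/4}.
\]
\end{prop}
\begin{proof}
Write $B=B_\rho$, $e=e_\rho$, $t_\p=t_{\rho,\p}$ and $d=g-\dim B\geq1$. At least $\mu d$ of the $\gamma_i$ are linearly independent modulo $B$. The index of $mB(\FF_{\p'})$ in $A(\FF_{\p'})$ is at most
\[
m^{2g}\,\#(A/B)(\FF_{\p'})\ll Q^d.
\]
By the pigeonhole principle, some nontrivial integral combination $y$ of these $\gamma_i$, with coefficients $O(Q^{1/\mu})$, reduces into $mB(\FF_{\p'})$. Its image $\bar y$ in $A/B$ has infinite order and height $O(Q^{2/\mu})$. By Lemma~\ref{lem:invariant}, the function $t_{\p'}$ on $\Gamma$ is invariant under translation by $y$.

Set $J=\lceil Q^{\eta/2}\rceil$. Call $\p\in\cP$ \textit{bad} if $ej\bar y\equiv0\bmod\p$ for some $1\leq j<J$. By \eqref{eq:liouville} on $A/B$, there are $O(J^3Q^{2/\mu}/\log Q)$ bad primes. Since the trace functions are bounded, their contribution to the average is
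\[
\ll J^3Q^{2/\mu-1}\ll Q^{-\eta/2}.
\]

Now let $\p$ be a prime that is not bad. The mean $\EE$ is invariant under translation, so
\[
\EE(t_\p\,\overline{t_{\p'}})=\EE\Bigl(\frac1J\sum_{j=1}^Jt_\p(\cdot+jy)\,\overline{t_{\p'}}\Bigr).
\]
For $i\neq j$, the point $(i-j)y$ reduces to a point outside $Z_\rho$. The Cauchy--Schwarz inequality and \eqref{eq:auto} give
\[
\bigl|\EE(t_\p\,\overline{t_{\p'}})\bigr|^2
\ll\frac1{J^2}\sum_{i,j=1}^J\bigl|\EE\bigl(t_\p(\cdot+(i-j)y)\,\overline{t_\p}\bigr)\bigr|
\ll\frac1J+Q^{-\eta/2}\ll Q^{-\eta/2}.
\]
Taking square roots completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}(1)]
The function $t_{\rho,\p}\overline{t_{\rho,\p'}}$ factors through a quotient of $\Gamma$ of order $O(Q^{2g})$. Expanding the square and using \eqref{eq:box} and Proposition~\ref{prop:pairs}, we get
\[
\frac1{\#\Pi_N}\sum_{x\in\Pi_N}|S_\rho(x)|^2\ll Q^{-\eta/4}+\frac{Q^{2g}}N.
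\]
Since $0\leq S_D\leq1$, the same bound holds for $S_D^2$ by \eqref{eq:box} and \eqref{eq:boundary}. Take $Q=N^{1/(2g+1)}$. Lemma~\ref{lem:detect} gives
\[
\#(E\cap\Pi_N)\ll N^rQ^{-\eta/4}=N^{r-\delta}.\qedhere
\]
\end{proof}

As explained in Section~\ref{sec:notation}, this proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:potential}]
Choose $K_0$ such that all endomorphisms of $A_{\bar K}$ are defined over $K_0$, and such that $A_{K_0}$ is isogenous to a product of geometrically simple abelian varieties $A_i$. Each $A_i(\bar K)$ has infinite rank by Frey--Jarden \cite{FrJ}. We may therefore enlarge $K_0$ so that $\rank A_i(K_0)>2\dim A_i$ for all $i$.

Let $F\supset K_0$. Every abelian subvariety $B$ is defined over $F$. By Poincar\'e reducibility, $A_F/B$ is $F$-isogenous to a product of some of the $A_i$, and $A(F)\to(A_F/B)(F)$ has finite cokernel. Hence $\mu(A(F))>2$.
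\end{proof}

\section{The case of a simple abelian variety}\label{sec:simple}
It remains to prove Theorem~\ref{thm:galois}(2). Assume that $A$ is geometrically simple. We may suppose that $r\geq1$ and that $N$ is large, and we have $\mu=r/g$. We shall use much larger primes than in Section~\ref{sec:proof}, and replace \eqref{eq:box} by a positivity argument.

\subsection{The primes and the weight}
Extend $K$ so that Proposition~\ref{prop:fourier} applies to the sheaves in Lemma~\ref{lem:nomain}(1) and~(2). Put
\[
Q=N^{2+\frac r{g+1}},\qquad k=\lfloor cQ/N^2\rfloor,
\]
where $0<c\leq1$ is a small constant. Since $k^{1/\mu}\leq N^{g/(g+1)}$, Proposition~\ref{prop:det} applies. Let $\cP$ be the set of primes with $Q<q_\p\leq2Q$ and $n_\p(N)>c_0k^g$. If $c$ is small enough, then $\#\cP\gg Q/\log Q$.

Let $\nu$ be the uniform probability measure on the symmetric set $\Pi_N$, and put $w=\nu*\nu$. Then $w(x)\asymp N^{-r}$ for $x\in\Pi_N$, and
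\begin{equation}\label{eq:positive}
\sum_{x\in\Gamma}w(x)\chi(x)\geq0\qquad\text{for every unitary character $\chi$ of }\Gamma.
\end{equation}
Write $\Lambda_\p$ for the kernel of $\Gamma\to A(\FF_\p)$.

\begin{lemma}\label{lem:collision}
We have
\[
\frac1{(\#\cP)^2}\sum_{\p,\p'\in\cP}w(\Lambda_\p\cap\Lambda_{\p'})\ll\frac1{N^r}+\frac{N^{2g+2}}{Q^{g+1}}\ll\frac1{N^r}.
\]
\end{lemma}
\begin{proof}
Every coset of $\Lambda_\p$ meets $\Pi_N$ in at most $\#(\Lambda_\p\cap\Pi_{2N})$ points. On the other hand, $\Pi_{3N}$ contains $n_\p(N)$ disjoint translates of $\Lambda_\p\cap\Pi_{2N}$. For $\p\in\cP$ this gives
\[
w(\Lambda_\p)\leq\frac{\#(\Lambda_\p\cap\Pi_{2N})}{\#\Pi_N}\ll\frac1{n_\p(N)}\ll\frac{N^{2g}}{Q^g}.
\]
Let $\omega(x)$ be the number of $\p\in\cP$ with $x\in\Lambda_\p$. By \eqref{eq:liouville}, we have $\omega(x)\ll N^2/\log Q$ for every nonzero $x$ in the support of $w$. Therefore
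\[
\sum_{\p,\p'\in\cP}w(\Lambda_\p\cap\Lambda_{\p'})=\sum_xw(x)\omega(x)^2
\ll w(0)(\#\cP)^2+\frac{N^2}{\log Q}\sum_{\p\in\cP}w(\Lambda_\p).
\]
This proves the first inequality, and the second follows from the choice of $Q$.
\end{proof}

\subsection{The second moment}
Let $t_\p$ denote either $1_{D,\p}$ or $t_{\rho,\p}$, and let $S$ be its average over $\cP$. In Proposition~\ref{prop:fourier}, the only possible subvarieties are $0$ and $A$. Hence all but boundedly many Fourier coefficients of $t_\p$ are $O(Q^{-g/2})$, and the others are $O(Q^{-1/2})$. Removing the latter, we can write
\[
t_\p=u_\p+O(Q^{-1/2}),\qquad u_\p=\sum_\psi a_{\p,\psi}\,\psi,\qquad|a_{\p,\psi}|\ll Q^{-g/2}.
\]
For any $\p,\p'\in\cP$, equal or not, \eqref{eq:positive} and orthogonality give
\begin{align*}
\Bigl|\sum_xw(x)u_\p(x)\overline{u_{\p'}(x)}\Bigr|
&\ll Q^{-g}\sum_{\psi,\psi'}\sum_xw(x)\psi(x)\overline{\psi'(x)}\\
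&=Q^{-g}\,\#A(\FF_\p)\,\#A(\FF_{\p'})\,w(\Lambda_\p\cap\Lambda_{\p'}).
\end{align*}
Averaging over $\p$ and $\p'$ and applying Lemma~\ref{lem:collision}, we find
\[
\sum_xw(x)|S(x)|^2\ll\frac1Q+\frac{Q^g}{N^r}\ll\frac{Q^g}{N^r}.
\]
Finally, Lemma~\ref{lem:detect} and the lower bound for $w$ on $\Pi_N$ yield
\[
\#(E\cap\Pi_N)\ll Q^g=N^{\frac g{g+1}r+2g}.
\]
This proves Theorem~\ref{thm:galois}(2), and with it Theorem~\ref{thm:simple}.

\end{document}
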